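\documentclass[12pt]{article}
\usepackage{amssymb, amsthm, amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title{\textbf{Scaling entropy and the size of the spectrum}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Vershik, the scaling entropy of an ergodic automorphism is bounded exactly when its spectrum is pure point. We extend this theorem to all rates of growth. Let $N$ be the number of arcs of length $1/n$ needed to carry all but $\eps$ of the maximal spectral type. The main result is that {\it the $\eps$-entropy of the $n$th average metric lies asymptotically between $\log N$ and $N$, and that both bounds are strict for ergodic automorphisms whose spectrum is singular but not pure point}. The exponents in these bounds are optimal at every rate of growth, and the whole range between them occurs. We also show that a countable amenable group has a scaling entropy growth gap if and only if it has no free compact action, which answers a question of Veprev.
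\end{abstract}

\tableofcontents

\section{Introduction}

How much does the spectrum of a measure-preserving transformation say about its entropy? For Kolmogorov's entropy there is Rokhlin's classical theorem: an automorphism with singular spectrum has zero entropy \cite{Ro}. For the scaling entropy, that is, the growth of the $\eps$-entropy $H(n,\eps)$ of the average of $n$ shifts of a metric, there is Vershik's theorem \cite{V}: for an ergodic automorphism and a bounded admissible metric, this growth is bounded if and only if the spectrum is pure point.

The latter criterion, whose symbolic version is due to Ferenczi \cite{Fe}, has been generalized several times. It holds for all integrable admissible metrics \cite{VPZ}, for nonergodic measures \cite{HWY}, for amenable groups \cite{YZZ}, and for individual partitions \cite{LYZ}. All these results distinguish bounded growth from unbounded growth. Meanwhile, the scaling entropy has been shown to be independent of the metric \cite{Z1}, and all its possible values have been found \cite{PZ,Z2,Ve1}; see the survey \cite{VVZ}. As far as we know, the intermediate rates have not been related to the spectrum.

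In this paper we find such a relation. Let $N(n,\eps)$ be the least number of arcs of length $1/n$ that carry the maximal spectral type up to mass $\eps$, and let $K=2^H$ be the covering number of the average metric. Then every automorphism satisfies
\begin{equation}\label{main}
N\preceq K,\qquad H\preceq N
\end{equation}
(Theorem~1), where $\preceq$ allows a constant factor and a change of $\eps$. Vershik's theorem is the case of bounded $N$, and Rokhlin's theorem is the case $N=o(n)$.

The estimates \eqref{main} are elementary. The harder question is whether they can be attained between these two ends of the scale. We prove (Theorem~2) that {\it for an ergodic automorphism whose spectrum is singular and not pure point, $N=o(K)$, and $H=o(c_n)$ for every sequence $c_n$ that majorizes $N$.} The second statement uses products of functions, hence more than the unitary operator, and rests on Freiman's theorem. No power can be gained in either inequality, whatever the growth of $N$ (Theorem~4). We also compute the scaling entropy of every Gaussian automorphism (Theorem~3) and describe all pairs $(\log N,H)$ that occur for ergodic automorphisms (Theorem~5).

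The lower bound has a version for amenable groups that is uniform over all actions (Theorem~6). It shows that the growth gap found by Veprev for $SL(2,\overline{\mathbb F}_p)$ and $S_\infty$ \cite{Ve2,Ve3} is present in every countable amenable group without a free compact action. Whether this is so was asked in \cite{Ve3}.

Several ingredients have predecessors. The relation between the eigenvalues of covariance matrices and the dimension of a spectral measure was studied by Guarneri \cite{Gu}, and Lemma~3 is a statement of this kind; see also \cite{HH} for related bounds on the dimension of approximating subspaces. Lemma~1 is a variant of the comparison arguments of \cite{Z1}. Our examples combine Keane's generalized Morse sequences \cite{Ke} with the Rudin--Shapiro construction, and the use of countable joinings comes from \cite{Ve1}.

Sections 2 and 3 contain the definitions and general lemmas. The main results are proved in Sections 4 and 5, and their sharpness in Section~6. The last section treats group actions and lists what remains open.

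\section{Admissible metrics and words}

Let $T$ be an automorphism of a Lebesgue space $(X,\mu)$ with continuous measure, and let $Uf=f\circ T$. Logarithms are to base 2. A measurable metric $\rho$ on $X$ is {\it admissible} if it is integrable over $X\times X$ and separable on a set of full measure. Its Borel sets then generate the $\sigma$-algebra $\bmod\,0$ \cite{VVZ}, so bounded Lipschitz functions are dense in $L^2$.

\begin{definition}
Put $\rho_n(x,y)=\frac1n\sum_{k=0}^{n-1}\rho(T^kx,T^ky)$. Let $K_\rho(n,\eps)$ be the least positive number of measurable sets of $\rho_n$-diameter less than $\eps$ that cover $X$ up to a set of measure less than $\eps$, and let $H_\rho=\log K_\rho$.
\end{definition}

We write $\Phi\preceq\Psi$ if for every $\eps>0$ there is $\delta>0$ such that $\Phi(n,\eps)=O(1+\Psi(n,\delta))$ as $n\to\infty$. We write $\Phi\asymp\Psi$ if also $\Psi\preceq\Phi$. A sequence is regarded as a function independent of $\eps$. The class of $H_\rho$ is the {\it scaling entropy} of $T$.

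Let $\ell^2_n$ be the space of complex functions on $\{0,\dots,n-1\}$, with inner product $(u,v)=\frac1n\sum u_k\bar v_k$ and norm $|v|_2$. The supremum norm is $|v|_\infty$, and products of vectors are taken coordinatewise. For {\it random vectors} $G,G':X\to\ell^2_n$ we put $\langle G,G'\rangle=\int(G,G')\,d\mu$ and $\|G\|^2=\langle G,G\rangle$. The orthogonal projection onto a subspace $V\subset\ell^2_n$ is $P_V$.

\begin{definition}
The word of $f\in L^2(X)$ is the random vector $[f]=[f]_n$ with coordinates $f(T^kx)$, $0\le k<n$. Let $Q_f(n,\eps)$ be the least number of values of a random vector $G$ with $\|[f]-G\|\le\eps$. Let $D_f(n,\eps)$ be the least positive dimension of a subspace $V$ with $\|[f]-P_V[f]\|\le\eps$.
\end{definition}

Clearly $D_f\le Q_f$ and $\|[f]\|=\|f\|$. Thus changing $f$ by $\tau$ in $L^2$ changes the error by at most $\tau$. When two functions are added, their errors and dimensions add, and the numbers of values multiply.

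\begin{lemma}
Let $\rho$ be an admissible metric and $\eps>0$.

{\rm(a)} For every $f\in L^2$ there is $\delta>0$ such that $Q_f(n,\eps)\le K_\rho(n,\delta)$ for all $n$.

{\rm(b)} There are a bounded function $f$ and $\delta>0$ such that $K_\rho(n,\eps)\le Q_f(n,\delta)$ for all $n$.

{\rm(c)} Suppose that the shifts of finitely or countably many functions $f_i\in L^2$ generate the $\sigma$-algebra. For every $f\in L^2$ there are a finite set $I$ and $\delta>0$ such that $Q_f(n,\eps)\le\prod_{i\in I}Q_{f_i}(n,\delta)$ for large $n$.
\end{lemma}

\begin{proof}
(a) We may assume that $|f|$ and the Lipschitz constant of $f$ are at most $b$. Then $|[f](x)-[f](y)|_2^2\le2b^2\rho_n(x,y)$. On each set of the covering replace $[f]$ by one of its values there, and on the exceptional set use any of the chosen values. The squared error is at most $6b^2\delta$.

(b) Take a dense sequence $a_0,a_1,\dots$ with $\rho(\cdot,a_0)\in L^1$. By dominated convergence, $u(x)=\min_{i\le m}\rho(x,a_i)$ has integral less than $\eps^2/8$ for some $m$. Let $f(x)$ be the first index attaining this minimum, and let $b\geq1$ bound the distances between $a_0,\dots,a_m$. With $u_n=\frac1n\sum_{k<n}U^ku$ we have
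$$\rho_n(x,y)\le u_n(x)+u_n(y)+b\,|[f](x)-[f](y)|_2^2 .$$
Let $\|[f]-G\|^2\le\eps^2/(32b)$. Outside a set of measure less than $\eps$ we have $u_n<\eps/4$ and $|[f]-G|_2^2<\eps/(16b)$. There the level sets of $G$ have diameter at most $3\eps/4$.

(c) We may assume that $f$ is a bounded Lipschitz function of the variables $U^jf_i$, where $i\in I$ and $|j|\le r$. Substituting approximations to the words $[f_i]$ into this function, we approximate all but $2r$ coordinates of $[f]$. The squared error is $O(\delta^2)+O(1/n)$.
\end{proof}

We shall also need a standard way of rounding vectors.

\begin{lemma}
Let $\dim V=D$, $0<\tau<1$ and $b,\beta>0$. There is a Borel map $q$ from the ball of radius $b$ in $V$ to $V$ that takes at most $\lceil b/\beta\rceil(3/\tau)^{2D}$ values and satisfies $|q(v)-v|_2\le\tau(|v|_2+\beta)$.
\end{lemma}

\begin{proof}
Let $r$ be the least positive multiple of $\beta$ with $r\ge|v|_2$. By the volume estimate, the ball of radius $r$ has a $\tau r$-net of at most $(3/\tau)^{2D}$ points. Send $v$ to the nearest of them.
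\end{proof}

\section{Covering numbers of spectral measures}

Let $\T=\mathbb R/\Z$ and $e(\theta)=e^{2\pi i\theta}$. The spectral measure of $f$ is defined by $\langle U^kf,f\rangle=\int e(k\theta)\,d\sigma_f$. We fix a unit vector of maximal spectral type and denote its spectral measure by $\sigma_T$.

\begin{definition}
For a finite measure $\sigma$ on $\T$, let $N_\sigma(n,\eps)$ be the least positive number of closed arcs of length $1/n$ that cover $\T$ up to a set of $\sigma$-measure at most $\eps$. We put $N_T=N_{\sigma_T}$.
\end{definition}

The function $N_\sigma$ is nondecreasing in $n$, and $N_\sigma(2n,\eps)\le2N_\sigma(n,\eps)$. If $\sigma'\ll\sigma$, then $N_{\sigma'}\preceq N_\sigma$. Hence the class of $N_T$ is a spectral invariant, and $N_{\sigma_f}\preceq N_T$ for all $f$.

The sequences $N_\sigma(\cdot,\eps)$ are all bounded if and only if $\sigma$ is atomic, since unions of boundedly many shrinking arcs converge along a subsequence to a finite set. They are all $o(n)$ if and only if $\sigma$ is singular, since a singular measure is carried, up to $\eps$, by a compact null set. If $\sigma$ is not singular, then $N_\sigma\asymp n$.

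Put $e_\theta=(e(k\theta))_{0\le k<n}$ and $\T_n=\frac1n\Z/\Z$. The vectors $e_\lambda$, $\lambda\in\T_n$, form an orthonormal basis of $\ell^2_n$. For $\Lambda\subset\T_n$, let $P_\Lambda$ be the projection onto the span of $\{e_\lambda:\lambda\in\Lambda\}$. To a random vector $G$ we assign the measure $\nu_G$ on $\T_n$ with atoms $\nu_G(\lambda)=\int|(G,e_\lambda)|^2d\mu$. The definition of $\sigma_f$ gives
\begin{equation}\label{iso}
\int_X|([f],v)|^2\,d\mu=\int_\T|(e_\theta,v)|^2\,d\sigma_f(\theta),\qquad v\in\ell^2_n .
\end{equation}

\begin{lemma}
Let $f\in L^2$ and $\eps>0$.

{\rm(a)} $N_{\sigma_f}(n,2\eps^2)\le8D_f(n,\eps)$.

{\rm(b)} There are sets $\Lambda\subset\T_n$ with $\|[f]-P_\Lambda[f]\|\le\eps$ and $|\Lambda|\le CN_{\sigma_f}(n,\eps^2/2)$, where $C$ does not depend on $n$.

{\rm(c)} $\nu_{[f]}\to\sigma_f$ weakly as $n\to\infty$.
\end{lemma}

\begin{proof}
(a) Let $V$ realize $D=D_f(n,\eps)$. By \eqref{iso}, $\int\dist^2(e_\theta,V)\,d\sigma_f\le\eps^2$. So the complement of $B=\{\theta:|P_Ve_\theta|_2^2\ge1/2\}$ has measure at most $2\eps^2$. Let $\{\theta_j\}$ be a maximal $1/n$-separated subset of $B$. The large sieve inequality \cite{MV} states that $\sum_j|(e_{\theta_j},v)|^2\le2|v|_2^2$. Summing it over an orthonormal basis of $V$, we see that there are at most $4D$ points $\theta_j$. Hence $8D$ arcs cover $B$.

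(b), (c) By \eqref{iso}, $\nu_{[f]}=\int p_\theta\,d\sigma_f(\theta)$, where $p_\theta$ is the probability measure on $\T_n$ with
$$p_\theta(\lambda)=|(e_\theta,e_\lambda)|^2\le(2n\dist(\theta,\lambda))^{-2}.$$
For an integer $r\geq1$, it gives mass at most $1/r$ to the points farther than $r/n$ from $\theta$. This proves (c). For (b), take $r\ge2\|f\|^2/\eps^2$, and let $\Lambda$ consist of the points within distance $r/n$ of the covering arcs.
\end{proof}

\section{Bounds on the scaling entropy in terms of the spectrum}

We call $f\in L^2$ a {\it generator} if its shifts generate the $\sigma$-algebra.

\begin{theorem}
Let $T$ be any automorphism and $\rho$ any admissible metric. For every $\eps>0$ there are $\delta,C>0$ such that, for all $n$,
$$N_T(n,\eps)\le8K_\rho(n,\delta),\qquad H_\rho(n,\eps)\le CN_T(n,\delta).$$
Moreover, $H_\rho\preceq N_{\sigma_f}$ for every generator $f$.
\end{theorem}

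\begin{proof}
The first inequality follows from Lemmas 3(a) and 1(a), applied to a vector of maximal spectral type, because $D_f\le Q_f$.

Now let $f\in L^2$, and let $V$ realize $D_f(n,\eps)$. Choose a bounded $g$ with $\|f-g\|\le\eps$. Then $\|[g]-P_V[g]\|\le2\eps$. Rounding $P_V[g]$ to within $\eps$ by Lemma~2, we get $\log Q_f(n,4\eps)=O(D_f(n,\eps))$. By Lemma~3(b),
\begin{equation}\label{QN}
\log Q_f\preceq N_{\sigma_f}\preceq N_T .
\end{equation}
Lemma~1(b) now gives the second inequality. Together with Lemma~1(c), it gives the last assertion.
\end{proof}

In particular, $H_\rho\asymp1$ if and only if $\sigma_T$ is atomic, which is the criterion of \cite{V,VPZ}.

\section{Automorphisms with singular spectrum}

We come to the main result.

\begin{theorem}
Let $T$ be an ergodic automorphism whose spectrum is singular and not pure point, and let $\rho$ be an admissible metric.

{\rm(a)} For every $\eps>0$ there is $\delta>0$ such that $N_T(n,\eps)=o(K_\rho(n,\delta))$.

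{\rm(b)} If $c_n$ is a positive sequence with $N_T(n,\delta)=O(c_n)$ for all $\delta>0$, then $H_\rho(n,\eps)=o(c_n)$ for all $\eps>0$.
\end{theorem}

Both parts begin with the same reduction. Since the spectrum is not pure point, $c_n\to\infty$, and by Theorem~1 also $K_\rho(n,\delta)\to\infty$ for small $\delta$. The projection onto the closed span of the eigenfunctions is a conditional expectation. So every bounded function is the sum of a function with atomic spectral measure and a linear combination of two functions $f$ such that
\begin{equation}\label{red}
f\text{ is real},\qquad|f|\le1,\qquad\sigma=\sigma_f\text{ is continuous and singular}.
\end{equation}
For the first summand $D$ and $Q$ are bounded in $n$, by \eqref{QN}. By Lemmas 1 and 3(a), it therefore suffices to estimate $D_f$ in part (a), and $Q_f$ in part (b), for a nonzero $f$ satisfying \eqref{red}. We fix such an $f$ and write $F=[f]_n$.

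\subsection{The lower bound}

\begin{proof}[Proof of Theorem 2(a)]
Fix $0<\tau<1$. We shall find $\delta>0$ such that, for every $\eta>0$,
\begin{equation}\label{DQ}
D_f(n,4\tau)\le2\eta\tau^{-4}Q_f(n,\delta)+O(1).
\end{equation}
In view of the reduction, this is enough.

{\it Step 1.} We claim that there is $0<\gamma\le\tau$ with the following property. For every $\eta>0$ there are a set $\mathcal L\subset\Z$ of finite cardinality $L\geq1$ and a subspace $E\subset L^2(X)$ of dimension at most $\eta L$ such that
$$\|U^kf-U^lf\|\ge\gamma\quad(k\ne l\text{ in }\mathcal L),\qquad \frac1L\sum_{k\in\mathcal L}\dist^2(U^kf,E)\le\tau^4 .$$

Give $\Z$ the invariant metric $\|U^kf-U^lf\|$. If the ball of radius $\tau^2$ about $0$ is not totally bounded, it contains an infinite $\gamma$-separated set for some $\gamma$. We then take a large finite part of this set and $E=\mathbb Cf$.

Otherwise the completion of $\Z$ is a locally compact group. By Weil's lemma \cite[Theorem 9.1]{HR}, a cyclic subgroup of a locally compact group is discrete or relatively compact. The orbit of $f$ is not precompact, because $\sigma$ is continuous. So all of $\Z$ is $\gamma$-separated for some $\gamma$. Take $\mathcal L=\{0,\dots,L-1\}$ with $L$ large. As $\sigma$ is singular, Lemma~3(b) gives $\Lambda\subset\T_L$ with $|\Lambda|=o(L)$ and $\|[f]_L-P_\Lambda[f]_L\|\le\tau^2$. Let $E$ be spanned by the functions $([f]_L,e_\lambda)$, $\lambda\in\Lambda$. The claim follows.

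{\it Step 2.} Put $\delta=\gamma\tau/4$, and let $G$ realize $Q=Q_f(n,\delta)$. We call the level sets of $G$ cells. The set $Z=\{|F-G|_2<\gamma/4\}$ has measure at least $1-\tau^2$. Let $W(x)\subset\ell^2_n$ be spanned by the vectors $[g](x)$, where $g$ runs over a basis of $E$. Call a pair $(x,k)\in X\times\mathcal L$ {\it good} if
\begin{itemize}
\item the vectors $F(T^lx)$, $l\in\mathcal L$, are at mutual distances greater than $\gamma/2$;
\item $T^kx\in Z$ and $\dist(F(T^kx),W(x))\le\tau$.
\end{itemize}
By the ergodic theorem and Chebyshev's inequality, the proportion of pairs that are not good is at most $3\tau^2$ for large $n$.

Say that $x$ {\it hits} a cell $C$ if $T^kx\in C$ for some good pair $(x,k)$, and let $p(C)$ be the probability of this event. Such a $k$ is unique, since words of points of $C\cap Z$ are at distance less than $\gamma/2$. Hence
$$p(C)\le L\mu(C),\qquad\sum_C\bigl(L\mu(C)-p(C)\bigr)\le3\tau^2L.$$
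Discard the cells with $p(C)<L\mu(C)/2$ or $\mu(C)<\tau^2/Q$. Their total measure is at most $7\tau^2$, and the other cells have $p(C)\ge\tau^2L/(2Q)$.

Take $J=\lceil2Q/(\tau^4L)\rceil$ independent random points $x_j$. A retained cell is missed by all of them with probability at most $1/(Jp(C))\le\tau^2$. So for some choice of the points, the cells that are not hit have total measure at most $8\tau^2$.

Put $V=\sum_jW(x_j)$. If $y\in Z$ lies in a cell that is hit, then $\dist(F(y),V)\le\gamma/2+\tau\le2\tau$. For other $y$ this distance is at most 1. Thus $\|F-P_VF\|^2\le13\tau^2$, while $\dim V\le\eta LJ$. This proves \eqref{DQ}.
\end{proof}

\subsection{An additive lemma}

For $\Lambda\subset\T_n$, let $r_\Lambda(\lambda)$ be the number of representations of $\lambda$ as a difference of two elements of $\Lambda$. We use two theorems on finite subsets of abelian groups.

The Balog--Szemer\'edi--Gowers theorem \cite[\S2.5]{TV} says that if $\sum r_A^2\ge c|A|^3$, then some $A'\subset A$ satisfies $|A'|\ge c'|A|$ and $|A'+A'|\le C'|A'|$. Here $c',C'>0$ depend only on $c$.

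Freiman's theorem, in the form of Green and Ruzsa \cite[Theorem 1.1]{GR}, says that such a set $A'$ lies in the direct sum of a finite subgroup and a proper multidimensional arithmetic progression. The dimension of the progression and the ratio of the size of this sum to $|A'|$ are bounded in terms of $C'$.

\begin{lemma}
Let $\sigma$ be a continuous singular measure, and let $d=d_n\to\infty$ along a sequence of $n$. Let $\nu_n$ be measures on $\T_n$ of mass at most $1$, all of whose weak limit points are majorized by $\sigma$. Suppose that $\nu_n(E_n)\to0$ whenever $|E_n|=o(d)$. Then for any sets $\Lambda\subset\T_n$ with $|\Lambda|=O(d)$,
$$\sum_\lambda r_\Lambda(\lambda)\nu_n(\lambda)=o(d).$$
\end{lemma}

\begin{proof}
We pass to subsequences freely. Suppose that $|\Lambda|\le Cd$ and the sum is at least $3cd$, where $c>0$. The atoms of mass at most $\kappa/d$, where $\kappa=c/C^2$, contribute at most $cd$. There are at most $d/b$ atoms of mass greater than $b/d$, and $r_\Lambda\le Cd$. So for some fixed $b$ these atoms also contribute at most $cd$; otherwise, letting $b\to\infty$ slowly, we would contradict the assumption on $\nu_n$.

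Hence $A=\{\lambda:\kappa/d<\nu_n(\lambda)\le b/d\}$ satisfies $\sum_Ar_\Lambda\ge cd^2/b$. In particular, $|A|$ is of order $d$. Two applications of the Cauchy--Schwarz inequality give
$$\frac{(cd^2/b)^2}{Cd}\le\sum(1_A*1_\Lambda)^2=\sum r_Ar_\Lambda\le(Cd)^{3/2}\Bigl(\sum r_A^2\Bigr)^{1/2}.$$
So the two theorems above apply. We obtain a set $A'\subset A$ of size of order $d$ inside a direct sum of size $O(d)$. Let $m_n$ be the uniform measure on this sum. Since subgroups of $\T_n$ are cyclic, $m_n$ is a translate of a convolution of boundedly many uniform measures on arithmetic progressions.

The measure with atoms $\kappa/d$ at the points of $A'$ is majorized both by $\nu_n$ and by a fixed multiple of $m_n$. Its weak limit is therefore a nonzero continuous singular measure majorized by a multiple of $\lim m_n$. To get a contradiction, it suffices to show that a limit of uniform measures on progressions $\{lx_n:0\le l<L_n\}$ is atomic or absolutely continuous, since this property is preserved by convolution.

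If $L_n$ is bounded, the limit is atomic. Let $L_n\to\infty$. If $L_n\dist(qx_n,0)\to\infty$ for every integer $q\ge1$, then all nontrivial Fourier coefficients tend to zero, and the limit is Lebesgue measure. Otherwise we may assume that $x_n=p/q+\gamma_n/L_n$ with $p,q$ fixed and $\gamma_n\to\gamma$. The limit is then the convolution of the uniform measure on the group generated by $p/q$ with the image of Lebesgue measure on $[0,1]$ under $u\mapsto\gamma u$. It is atomic if $\gamma=0$, and absolutely continuous otherwise.
\end{proof}

\subsection{The upper bound}

The idea is to recover $F$ from its products with its own shifts and from a small part of its frequencies. By Lemma~4, the operators that carry out this recovery have small approximate rank.

\begin{proof}[Proof of Theorem 2(b)]
Write $d=c_n$. By Lemma~3(b), for every $h\in L^2$ and $\delta>0$ there are sets $\Lambda\subset\T_n$ such that
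\begin{equation}\label{star}
|\Lambda|=O(d),\qquad\|[h]-P_\Lambda[h]\|\le\delta .
\end{equation}
It suffices to show that every sequence of $n$ has a subsequence along which $F$ is approximated, with error tending to zero, by random vectors with $2^{o(d)}$ values. This gives $\log Q_f(n,\eps)=o(d)$.

{\it Step 1. The remainder of the best approximation.} Let $m_n(\eta)$ be the infimum of $\|F-G\|^2$ over all $G$ with at most $2^{\eta d}$ values. Pass to a subsequence along which $m_n(\eta)\to m(\eta)$ for all rational $\eta>0$; all limits in $n$ below are taken along it. Put $m=\lim_{\eta\to0}m(\eta)$. We must prove that $m=0$.

A diagonal choice gives random vectors $F^0$ with $2^{o(d)}$ values such that $R=F-F^0$ satisfies $\|R\|^2\to m$. We may take $F^0$ to be the conditional expectation of $F$ with respect to a partition. Then $R$ is real, and
$$|R|_\infty\le2,\qquad\|R\|\le1,\qquad\langle F,R\rangle=\|R\|^2,\qquad\nu_R\le\nu_F .$$
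The last inequality holds because conditional expectation acts on each Fourier coefficient as an orthogonal projection. The remainder has the following property.

\medskip\noindent
(P) {\it For every $\eps>0$ there is $\eta>0$ such that $\limsup\|P_WR\|\le\eps$ whenever $W=W_n(x)$ is a random subspace of dimension at most $\eta d$ taking at most $2^{\eta d}$ values.}

\medskip
Indeed, round $P_WR$ inside $W$ to within $\eps/2$ by Lemma~2, and call the result $G$. For large $n$, the vector $F^0+G$ takes at most $2^{C\eta d}$ values, where the integer $C$ depends only on $\eps$. Also $\|R-G\|^2\le\|R\|^2-\|P_WR\|^2+\eps^2/4$. Hence $\limsup\|P_WR\|^2\le m-m(C\eta)+\eps^2/4$, which is at most $\eps^2$ for small rational $\eta$.

Taking $W$ nonrandom in (P), we see that $\nu_R(E_n)\to0$ if $|E_n|=o(d)$. By Lemmas 3(c) and 4,
\begin{equation}\label{energy}
\sum_\lambda r_\Lambda(\lambda)\nu_R(\lambda)=o(d)\qquad\text{whenever }|\Lambda|=O(d).
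\end{equation}

{\it Step 2. Splitting the remainder into bands.} Fix $0<\eps<1$, and take $\eta$ from (P). Apply \eqref{star} to $f$ and delete the small atoms. This gives $\kappa>0$ and sets $\Lambda_0$ such that $\nu_F(\T_n\setminus\Lambda_0)\le\eps^2$ and $\nu_F(\lambda)\ge\kappa/d$ for all $\lambda\in\Lambda_0$.

Let $M\ge7$ be an integer, to be chosen below. For $j\bmod M$, let $I_j$ and $J_j$ be the closed arcs with center $j/M$ and radii $1/M$ and $3/M$. The functions
$$\psi_j(\theta)=\max\{0,\,1-M\dist(\theta,j/M)\}$$
form a partition of unity, and the absolute values of the Fourier coefficients of each $\psi_j$ sum to 1. Let $S$ be the cyclic shift of $\ell^2_n$ with $Se_\lambda=e(\lambda)e_\lambda$, and write $\psi(S)=\sum_k\hat\psi(k)S^k$. This operator multiplies $e_\lambda$ by $\psi(\lambda)$. Put $R_j=\psi_j(S)R$. Then $\sum R_j=R$ and $|R_j|_\infty\le2$.

The vector $P_{\Lambda_0}R_j$ lies in a subspace of dimension $|\Lambda_0\cap I_j|\le d\,\nu_F(I_j)/\kappa$. Round it by Lemma~2 with $\tau=\eps$ and $\beta=M^{-1/2}$, and let $\zeta_j$ be the partition of $X$ into the level sets of the result. Then
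$$\log|\zeta_j|\le2\log(3/\eps)\,d\,\nu_F(I_j)/\kappa+O(1).$$
Since $\sigma$ is continuous, we can fix $M$ so that $|\zeta_j|\le2^{\eta d}$ for all $j$ and large $n$.

Put $Y_j=\mathbb E(R_j\mid\zeta_j)$. Then $|Y_j|_\infty\le2$ and $\nu_{Y_j}\le\psi_j^2\nu_R$. Conditional expectation is the best approximation, so
$$\|R_j-Y_j\|\le\|R_j-P_{\Lambda_0}R_j\|+\eps\|R_j\|+\eps M^{-1/2}.$$
As $\sum\psi_j^2\le1$, it follows that $\sum\|R_j-Y_j\|^2\le9\eps^2$. Each frequency occurs in at most two of the vectors $R_j-Y_j$. Hence $\|R-\sum Y_j\|\le5\eps$.

Let $A=\frac1L\sum_{k<L}S^k$, with $L$ to be chosen, and put $Z_j=F\cdot A^*A(FY_j)$. We have $\|R\|^2=\langle A(FR),1\rangle\le\|A(FR)\|\le1$. Replacing $R$ by $\sum Y_j$ in one factor of $\|A(FR)\|^2$, we obtain
\begin{equation}\label{key}
\|R\|^4\le5\eps+\sum_j|\langle R,Z_j\rangle| .
\end{equation}

{\it Step 3. The size of $Z_j$.} We show that for large $L$
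\begin{equation}\label{size}
\limsup_n\|Z_j\|\le\sigma(J_j)+1/M\qquad\text{for all }j.
\end{equation}
Let $\varphi=\sum_{|i|\le2}\psi_{i-j}$. This function equals 1 within distance $2/M$ of $-j/M$ and vanishes outside $-J_j$. Put $F'=\varphi(S)F$. All frequencies of $(F-F')Y_j$ are at distance at least $1/M$ from zero, so $\|A((F-F')Y_j)\|\le M/L$.

The function $g=\sum_k\hat\varphi(k)U^kf$ is bounded, and $\|g\|^2\le\sigma(J_j)$ because $\sigma$ is symmetric. Since $\|S^kF-[U^kf]\|\to0$ for each $k$, we have $\|F'-[g]\|\to0$. Coordinatewise,
$$|A(F'Y_j)|^2\le A(|F'|^2)\,A(|Y_j|^2).$$
The second factor is at most 4, and its mean is $\|Y_j\|^2\le\sigma(J_j)+o(1)$. As $n\to\infty$, the mean absolute deviation of the first factor from the constant $\|g\|^2$ tends to
$$\int_X\Bigl|\frac1L\sum_{k<L}U^k|g|^2-\|g\|^2\Bigr|\,d\mu .$$
By ergodicity, this tends to zero as $L\to\infty$. Thus $\limsup_n\|A(F'Y_j)\|^2$ exceeds $\sigma(J_j)^2$ by an amount that is arbitrarily small for large $L$. Since $\|Z_j\|\le\|A(FY_j)\|$, we get \eqref{size}. We now fix $L$.

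{\it Step 4. The vector $Z_j$ is almost orthogonal to $R$.} We have
$$Z_j=\sum_{|k|<L}w_k\,(S^kY_j)\,h_k,\qquad h_k=F\cdot S^kF,$$
where $w_k\geq0$ and $\sum w_k=1$. Note that $|h_k|_\infty\le1$ and $\|h_k-[f\cdot U^kf]\|\to0$.

Let $\delta>0$. By \eqref{star} and the inequality $\nu_R\le\nu_F$, there are sets $\Lambda$ of size $O(d)$ such that $P=P_\Lambda$ moves $R$ and each $h_k$, $|k|<L$, by at most $\delta$ for large $n$. Define random operators by $\Theta_kv=P((S^kY_j)\cdot Pv)$, and put $Z'=\sum w_k\Theta_kh_k$. Then $|Z'|_2\le2$ and $\|Z'-PZ_j\|\le2\delta$. Consequently,
$$\|Z'\|\le\|Z_j\|+2\delta,\qquad|\langle R,Z_j-Z'\rangle|\le4\delta .$$

In the basis $\{e_\lambda\}$, the nonzero matrix entries of $\Theta_k$ are Fourier coefficients of $S^kY_j$ at differences of elements of $\Lambda$. By \eqref{energy}, the Hilbert--Schmidt norms satisfy
$$\int\|\Theta_k\|_{HS}^2\,d\mu=\sum_\lambda r_\Lambda(\lambda)\nu_{Y_j}(\lambda)=o(d).$$
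Let $W$ be spanned by the left singular vectors of the operators $\Theta_k$, $|k|<L$, with singular values greater than $\delta$. Then $\dist(Z',W)\le\delta$ and $\dim W\le\delta^{-2}\sum_k\|\Theta_k\|_{HS}^2$. So $\dim W\le\eta d$ outside a set of measure $o(1)$, on which we redefine $W=0$.

The subspace $W$ is constant on the elements of $\zeta_j$, so (P) applies. It gives
$$|\langle R,Z'\rangle|\le\|P_WR\|\,\|Z'\|+\delta+o(1)\le\eps\|Z'\|+\delta+o(1).$$
Letting $n\to\infty$ and then $\delta\to0$, we obtain $\limsup|\langle R,Z_j\rangle|\le\eps(\sigma(J_j)+1/M)$.

Finally, $\sum_j\sigma(J_j)\le6$, so \eqref{key} yields $m^2\le12\eps$. Since $\eps$ was arbitrary, $m=0$.
\end{proof}

If the spectrum is not singular, then $N_T\asymp n$. Recall that $H_\rho\asymp n$ exactly when the Kolmogorov entropy is positive \cite{VVZ}. We thus obtain the following complement to Vershik's theorem.

\begin{corollary}
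An ergodic automorphism satisfies $H_\rho\asymp N_T\asymp c_n$ for some sequence $c_n\ge1$ if and only if it has either pure point spectrum or positive entropy.
\end{corollary}

\section{Examples and the range of the invariants}

\subsection{Processes with a given spectral measure}

For every symmetric spectral measure of a generator, both bounds of Theorem~1 are attained.

\begin{theorem}
Let $\sigma$ be a symmetric probability measure on $\T$, and let $\rho$ be an admissible metric on the relevant space.

{\rm(a)} The Gaussian automorphism with spectral measure $\sigma$ has $H_\rho\asymp N_\sigma$.

{\rm(b)} The map $(\theta,z)\mapsto(\theta,z+\theta)$ of $(\T^2,\sigma\times\mathrm{Leb})$ has a generator with spectral measure $\sigma$, and $K_\rho\asymp N_\sigma$.
\end{theorem}

\begin{proof}
(a) The upper bound is Theorem~1. Let $f$ be the Gaussian generator. In a suitable orthonormal basis, the coordinates $\xi_i$ of $[f]$ are independent centered Gaussian variables with variances $\lambda_i$; we ignore those with $\lambda_i=0$. Let $G$ realize $Q=Q_f(n,\eps)$, and put $a_i=\mathbb E\operatorname{Var}(\xi_i\mid G)$. Then $\sum a_i\le\eps^2$. The Gaussian rate-distortion bound for the mutual information \cite[Ch.~10]{CT} gives
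$$\log Q\ge\sum_iI(\xi_i;G)\ge\frac12\sum_i\log(\lambda_i/a_i),$$
where all terms are nonnegative. So at most $\log Q$ indices satisfy $a_i\le\lambda_i/4$. The sum of $\lambda_i$ over the other indices is at most $4\eps^2$. Hence $D_f(n,2\eps)\le1+\log Q$, and Lemmas 3(a) and 1(a) give $N_\sigma\preceq H_\rho$.

(b) The function $f=e(z)$ is a generator with $\sigma_f=\sigma$ and $[f]=e(z)e_\theta$. Subdividing the circle of values of $z$, and each covering arc for $\sigma$, into boundedly many pieces, we get $Q_f\preceq N_\sigma$. Now apply Lemma~1(b),(c) and Theorem~1.
\end{proof}

Example (b) shows that ergodicity cannot be omitted from Theorem~2(a).

Call a sequence $c_n\ge1$ {\it regular} if it is nondecreasing and $c_{2n}\le2c_n$. For an infinite set $\Sigma$ of nonnegative integers, put $s(m)=|\Sigma\cap[0,m)|$. Let $\sigma_\Sigma$ be the distribution of $\pm\sum_{j\in\Sigma}x_j2^{-j-1}$, where the sign and the digits $x_j\in\{0,1\}$ are independent and uniform. This measure is continuous and symmetric. An arc of length $2^{-m}$ has measure at most $2^{1-s(m)}$, and $2^{1+s(m)}$ such arcs cover the support. Thus $N_{\sigma_\Sigma}(2^m,\eps)$ is of order $2^{s(m)}$ for $\eps\le1/2$.

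Given an unbounded regular sequence, we can choose $\Sigma$ with $s(m)=\lfloor\log(c_{2^m}/c_1)\rfloor$. Then $N_{\sigma_\Sigma}\asymp c_n$.

Recall that the Gaussian automorphism with continuous spectral measure $\sigma$ is weakly mixing and has maximal spectral type $\sum_{k\geq0}\sigma^{*k}/k!$ \cite{CFS}. For convolutions of probability measures we have the obvious bound
\begin{equation}\label{conv}
N_{\alpha*\beta}(n,2\eps)\le2N_\alpha(n,\eps)N_\beta(n,\eps).
\end{equation}

\subsection{Optimality of the exponents}

\begin{theorem}
For every unbounded regular sequence $c_n$ there are ergodic automorphisms $T_1,T_2$ such that, for every admissible metric and all sufficiently small $\eps$,
\begin{align*}
T_1:&\qquad N_{T_1}(n,\eps)=c_n^{1+o(1)},\qquad K_\rho(n,\eps)=c_n^{1+o(1)};\\
T_2:&\qquad N_{T_2}(n,\eps)=c_n^{1+o(1)},\qquad H_\rho(n,\eps)=c_n^{1+o(1)}.
\end{align*}
\end{theorem}

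\begin{proof}
The sequence $\gamma(m)=\log(c_{2^m}/c_1)$ has increments in $[0,1]$. Let $u_i$ be the least $m$ with $\gamma(m)\ge i(i+1)/2$, for $i\geq1$. Then $u_{i+1}-u_i>i$, so the blocks of integers $B_i=[u_i,u_i+i)$ are disjoint and not adjacent. Let $\Sigma$ be their union, and let $b(m)$ be the number of blocks meeting $[0,m)$. Then
$$b(m)=O(\sqrt{\gamma(m)}),\qquad s(m)=\gamma(m)+O(\sqrt{\gamma(m)}).$$
It suffices to estimate $N$ and $Q$ for $n=2^m$. Indeed, $N$ is regular, and restricting a word to at least half of its length at most doubles the squared error.

Let $T_2$ be the Gaussian automorphism with measure $\sigma_\Sigma$. Its scaling entropy is given by Theorem~3. Consider a sum of $k$ points of the support of $\sigma_\Sigma$. A nonempty block $B_i\cap[0,m)$ of length $\ell$ contributes one of at most $2k\,2^\ell$ values to it, and the digits from $m$ on contribute at most $k2^{-m}$ in absolute value. So $(2k)^{b(m)+1}2^{s(m)}$ arcs of length $2^{-m}$ cover the support of $\sigma_\Sigma^{*k}$. This gives the assertion about $N_{T_2}$.

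To define $T_1$, let $\Z_2$ be the group of 2-adic integers $x=\sum x_j2^j$. For $x\notin\Z$ and $t\in\Z$, the sum
$$\Delta(x,t)=\sum_{j:\ j,j+1\in\Sigma}\bigl((x+t)_j(x+t)_{j+1}-x_jx_{j+1}\bigr)$$
is finite. Put $T_1(x,y)=(x+1,(-1)^{\Delta(x,1)}y)$ on $\Z_2\times\{\pm1\}$ with Haar measure, and let $f(x,y)=y$. The word of $f$ has coordinates $(-1)^{\Delta(x,t)}y$.

{\it The spectrum of $T_1$.} For $|z_j|=1$ we have the Rudin--Shapiro inequality
$$\Bigl|\sum_{x\in\{0,1\}^\ell}(-1)^{x_1x_2+\dots+x_{\ell-1}x_\ell}\prod_jz_j^{x_j}\Bigr|\le2^{(\ell+1)/2}.$$
Indeed, the sum is obtained by placing $\ell-1$ matrices $\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$, of norm $\sqrt2$, and diagonal unitary matrices between two copies of the vector $(1,1)$.

Suppose that $t$ runs over an interval on which the lowest $l$ digits of $x+t$ take all values and the other digits stay fixed. Then $\sum_t(-1)^{\Delta(x,t)}e(-t\theta)$ factors over the blocks and the digits outside $\Sigma$. Its modulus is therefore at most $2^{l-(s(l)-b(l))/2}$. The interval $[0,2^m)$ splits into such intervals, at most two for each $l\le m$. Moreover, $s(l)-b(l)\ge s(m)-b(m)-(m-l)$. Summing over $l$, we get
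$$|([f]_{2^m},e_\theta)|\le7\cdot2^{-(s(m)-b(m))/2}.$$

By \eqref{iso}, every arc of length $2^{-m}$ has $\sigma_f$-measure $O(2^{b(m)-s(m)})$. Hence $N_{T_1}(n,\eps)\ge c_n^{1-o(1)}$ for small $\eps$, and $\sigma_f$ is continuous. The orthogonal complement of $L^2(\Z_2)$ is spanned by the products of $f$ with characters of $\Z_2$, and their spectral measures are translates of $\sigma_f$. Therefore $T_1$ is ergodic.

{\it The entropy of $T_1$.} Fix an integer $r\geq1$. With probability at least $1-2^{-r}$, adding any $t\in[0,2^m)$ to $x$ changes no digit from position $m+r$ on. In this case the word is $y'(-1)^{\sum_i\phi_i(x+t)}$, where $y'$ is a sign independent of $t$, and $\phi_i(x)$ is the sum of $x_jx_{j+1}$ over $j<m+r$ with $j,j+1\in B_i$.

Put $r_i=r+\lceil2\log i\rceil$, and let $x^{(i)}$ be obtained from $x$ by setting the digits below $u_i-r_i$ to zero. For fixed $t$, the point $x+t$ is uniformly distributed. So $\phi_i(x+t)=\phi_i(x^{(i)}+t)$ except with probability at most $2^{-r_i}$. Hence $y'(-1)^{\sum_i\phi_i(x^{(i)}+t)}$ approximates $[f]$ with squared error at most $12\cdot2^{-r}$. This random vector is determined by at most
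$$1+s(m+r+1)+\sum_{i\le b(m+r)}r_i=(1+o(1))\gamma(m)$$
binary digits.

The function $f$ and the characters of $\Z_2$ generate the $\sigma$-algebra, and the words of a character take boundedly many values. By Lemma~1, $K_\rho(n,\eps)\le c_n^{1+o(1)}$. The two remaining inequalities follow from $N_{T_1}\preceq K_\rho$.
\end{proof}

\subsection{All possible pairs}

Call a function of $(n,\eps)$ regular if it is regular in $n$ and nonincreasing in $\eps$. The function $N_T$ is regular, and $H_\rho$ is equivalent to a regular function \cite{PZ,Ve1}. So the next theorem describes all possible pairs of classes $(\log N_T,H_\rho)$.

\begin{theorem}
Let $c$ and $h$ be regular functions. An ergodic automorphism with $\log N_T\asymp\log c$ and $H_\rho\asymp h$ exists if and only if
$$\log h\preceq\log c\preceq h .$$
\end{theorem}

\begin{proof}
Necessity follows from Theorem~1. To prove sufficiency, note that by Lemma~1 the scaling entropy of a countable joining dominates that of each factor. For each $\eps$, it is in turn dominated by the sum over finitely many factors.

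For every $k$ take the automorphism $T_1$ of Theorem~4 for the sequence $c(\cdot,1/k)$, or the odometer if this sequence is bounded. Let $T'$ be an ergodic joining of these automorphisms. Its scaling entropy is equivalent to $\log c$. Also $\log c\preceq\log N_{T'}$, and so $\log N_{T'}\asymp\log c$ by Theorem~1.

For every $k$ such that $h(\cdot,1/k)$ is unbounded, take a continuous symmetric probability measure $\sigma_k$ with $N_{\sigma_k}\asymp h(\cdot,1/k)$. Let $T''$ be the direct product of the corresponding Gaussian automorphisms. It is weakly mixing, so $T=T'\times T''$ is ergodic. By Theorem~3, its scaling entropy is equivalent to $\log c+h\asymp h$.

The maximal spectral type of $T$ is a countable convex combination of the measures $\sigma_{T'}*\sigma_{k_1}*\dots*\sigma_{k_r}$, $r\ge0$. By \eqref{conv},
$$\log c\preceq\log N_T\preceq\log c+\log h\asymp\log c.\qedhere$$
\end{proof}

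\section{Group actions and concluding remarks}

\subsection{The growth gap}

Let $\Gamma$ be a countable amenable group with a left F{\o}lner sequence $\{E_n\}$. For a measure-preserving action of $\Gamma$, define $K_\rho$ and $H_\rho$ by averaging $\rho(gx,gy)$ over $g\in E_n$. Following \cite{Ve2,Ve3}, we say that $\Gamma$ has a {\it growth gap} if there is an unbounded sequence $\phi_n$ such that $\phi\preceq H_\rho$ for every essentially free action. An action is {\it compact} if $L^2$ is a sum of finite-dimensional representations. Let $\Gamma_0$ be the intersection of the kernels of all finite-dimensional unitary representations of $\Gamma$.

\begin{theorem}
There is a sequence $\phi_n\to\infty$, depending only on $\Gamma$ and $\{E_n\}$, with the following property. For every action in which $\Gamma_0$ acts nontrivially, every admissible metric, and every sufficiently small $\eps$, we have $H_\rho(n,\eps)\ge\phi_n$ for all large $n$.
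\end{theorem}

\begin{proof}
For a vector $v$ in a unitary representation $\pi$ and a finitely supported probability measure $\lambda$ on $\Gamma$, put
$$\beta(\lambda,v)=\Bigl\|\sum_g\lambda(g)\,(\pi\otimes\bar\pi)(g^{-1})\,v\otimes\bar v\Bigr\|^2=\sum_{g,h}\lambda(g)\lambda(h)|\langle\pi(hg^{-1})v,v\rangle|^2 .$$
Let $\lambda_n$ be uniform on $E_n$. We have $\|\lambda*\lambda_n-\lambda_n\|_1\to0$, and averaging does not increase norms. Hence, for each fixed $\lambda$,
\begin{equation}\label{usc}
\beta(\lambda_n,v)\le\beta(\lambda,v)+o(1)
\end{equation}
uniformly over all $\pi$ and all $v$ with $\|v\|\le2$.

For $g_0\in\Gamma_0$, let $\beta_n(g_0)$ be the supremum of $\beta(\lambda_n,u-\pi(g_0)u)$ over all representations $\pi$ and unit vectors $u$. We claim that $\beta_n(g_0)\to0$. Otherwise there are unit vectors for which this quantity exceeds some $c>0$ along a subsequence. We may assume that their positive definite functions converge pointwise to that of a unit vector $u$ in some representation $\pi$. By \eqref{usc}, the vector $v=u-\pi(g_0)u$ satisfies $\beta(\lambda,v)\ge c$ for every $\lambda$.

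Thus the element $w$ of least norm in the closed convex hull of the orbit of $v\otimes\bar v$ is nonzero. It is invariant, so it is a positive Hilbert--Schmidt operator commuting with $\pi$, and $\langle wv,v\rangle=\|w\|_{HS}^2>0$. But the eigenspaces of $w$ with nonzero eigenvalues are finite-dimensional representations. The element $g_0$ acts trivially on them, so $v$ is orthogonal to them, and $wv=0$. This contradiction proves the claim.

Since $\Gamma_0$ is countable, we can choose $\phi_n\to\infty$ with $2^{\phi_n}\beta_n(g_0)\to0$ for every $g_0\in\Gamma_0$. Suppose that $g_0\in\Gamma_0$ acts nontrivially on $X$. In the representation $\pi(g)u=u\circ g^{-1}$, take a unit vector $u$ with $f=u-\pi(g_0)u\ne0$.

Define words using $E_n$ in place of the interval; Lemma~1(a) holds with the same proof. The covariance operator $C$ of $[f]$ has $\operatorname{tr}C^2=\beta(\lambda_n,f)$. If $V$ realizes $D=D_f(n,\|f\|/2)$, then
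$$\tfrac34\|f\|^2\le\operatorname{tr}(P_VC)\le\sqrt{D\,\beta_n(g_0)} .$$
For small $\eps$ we have $K_\rho(n,\eps)\ge D$, and the theorem follows.
\end{proof}

\begin{corollary}
A countable amenable group has a growth gap if and only if it has no essentially free compact action.
\end{corollary}

\begin{proof}
If $\Gamma_0$ is nontrivial, then Theorem~6 gives a gap, and no compact action is free. If $\Gamma_0$ is trivial, then $\Gamma$ embeds in a countable product of unitary groups. The action by translations on this product is free and compact. It preserves an admissible metric, so its scaling entropy is bounded.
\end{proof}

In particular, a finitely generated amenable group has a gap if and only if it is not residually finite. This covers the infinite finitely generated simple amenable groups and the lamplighter groups $A\wr\Z$ with $A$ finite and nonabelian, both of which were left open in \cite{Ve3}.

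\subsection{Concluding remarks}

The majorant $c_n$ in Theorem~2(b) cannot be allowed to depend on $\delta$. Consider the direct product of Gaussian automorphisms with $N_{\sigma_k}\asymp\log^kn$, $k\geq1$. It is weakly mixing. By Theorem~3 and \eqref{conv}, both $H_\rho$ and $N_T$ are equivalent to $(\log n)^{1/\eps}$, and so the spectrum is singular.

Theorem~1 also gives a quantitative form of the test for nondiscrete spectrum proposed in \cite{V}. If $H_\rho(n,\eps)\ge h_n$ for one admissible metric and one $\eps$, then for some $\delta>0$ the maximal spectral type cannot be carried, up to mass $\delta$, by $o(h_n)$ arcs of length $1/n$.

Two things are not determined here. Theorem~2 gives no rate of convergence to zero; by Theorem~4, the gain is in general smaller than every power of $N$. Theorem~6 does not identify the optimal sequence $\phi_n$, which is a question of Vershik recorded in \cite{Ve3}.

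\medskip\noindent{\bf Question.}
Suppose that an ergodic automorphism has $N_T\asymp n^\alpha$ with $0<\alpha<1$. How slowly can the ratio $H_\rho(n,\eps)/n^\alpha$ tend to zero?

\end{document}
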